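# SHARP BOUNDS ON PARTON ENERGY LOSS IN NUCLEI

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

I replace the Brodsky–Hoyer estimate of the energy lost by a fast parton in a nucleus by inequalities with optimal constants. They hold for soft gluon emission at order $\alpha_s$, to all orders in opacity, for any density profile and any cross section that decreases with momentum transfer. The induced spectrum is non-negative, and the energy radiated below any cutoff is at most its single scattering value. Each higher order in opacity integrates to zero. This fixes the high energy loss in a Coulomb medium including its constant term, also with exact splitting functions and finite $N_c$. Finally, I show that among media whose cross sections are mixtures of Gaussians, the harmonic oscillator loses the most energy for a given broadening.

&nbsp;

The uncertainty principle limits the energy that a nucleus can take from a parton of high energy $E$. Brodsky and Hoyer [1,2] estimated that gluons induced in a target of size $L$ carry an energy fraction

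$$x\lesssim \frac{k_\perp^2L}{2E},\tag{1}$$

where $k_\perp$ is a typical momentum transfer. This leaves open the coefficient, the effect of many collisions and the role of rare hard ones. I take up two questions here: what is the best bound of this type, and how closely is it approached at high energy? A recent review of energy loss in nuclei is Ref. [3].

## 1. Induced Energy Loss in Nuclei

Consider a massless parton with color Casimir $C_R$, created at time $t=0$ in a medium that extends to $t=L$. Let $\gamma(q^2,t)\,d^2q$ be the rate at which a gluon receives transverse momentum $\mathbf q$, and define

$$\Gamma(y,t)=\int_{q^2>y}d^2q\,\gamma,\qquad \hat q(t)=\int d^2q\,q^2\gamma=\int_0^\infty dy\,\Gamma(y,t).$$

My starting point is the BDMPS-Z spectrum [4,5] of induced soft gluons, integrated over their transverse momentum. In the form of Ref. [6] and Eq. (3.12) of Ref. [7], it is $\omega\,dI/d\omega=\bar\alpha S(\omega)$, with $\bar\alpha=2\alpha_sC_R/\pi$ and

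$$S(\omega)={\rm Re}\int_0^L dt\int\frac{d^2k}{\pi}\,\Gamma(k^2,t)\,\frac{\mathbf k}{k^2}\cdot\boldsymbol\psi(\mathbf k,t),\tag{2}$$

$$\partial_t\boldsymbol\psi=\frac{ik^2}{2\omega}\Big(\frac{\mathbf k}{k^2}-\boldsymbol\psi\Big)+\int d^2q\,\gamma\,\big[\boldsymbol\psi(\mathbf k+\mathbf q)-\boldsymbol\psi(\mathbf k)\big],\qquad\boldsymbol\psi(\mathbf k,0)=0.\tag{3}$$

The mean energy carried by induced gluons below a cutoff $\Omega$, which is physically of order $E$, is

$$\Delta E(\Omega)=\bar\alpha\int_0^\Omega d\omega\,S(\omega).\tag{4}$$

A subscript 1 will denote the first order in the density, or opacity.

Much is known about Eq. (4) in limiting cases. In the harmonic oscillator (HO) approximation a uniform slab gives $\Delta E(\infty)=\alpha_sC_R\hat qL^2/4$ [8], and the spectrum is known for any profile [9]. For Coulomb scattering the first order in opacity grows like $\ln E$ [10,11]. Gyulassy, Levai and Vitev [10] observed numerically that the second and third orders change the integrated loss very little. Arnold [12] showed that at leading logarithmic accuracy the multiple soft and single hard contributions add up to the first order result. The regimes have since been connected by expansions [7,13] and by numerical solutions [6,14]. Most recently, Rodríguez Calvo [15] expressed the Yukawa spectrum exactly as an average over Gaussian scattering centers, as the basis of a Monte Carlo method. To my knowledge, the inequalities below and the exact cancellation of the higher orders have not been established before.

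I assume only that

$$\gamma\ \text{is non-increasing in }q^2,\qquad\int_0^Ldt\int d^2q\,(1+|\mathbf q|)\,\gamma<\infty.\tag{5}$$

A Coulomb tail, for which $\hat q$ diverges, is allowed. The first result is that for every $\omega$ and $\Omega$, and at any opacity,

$$S(\omega)\ge0,\qquad\Delta E(\Omega)\le\Delta E_1(\Omega).\tag{6}$$

The bound is explicit. With the probability density $w(z)=2(1-\cos z)/\pi z^2$ on $z>0$,

$$\Delta E_1(\Omega)=\frac{\alpha_sC_R}{2}\int_0^L dt\,t\int d^2q\,\gamma\int_0^\infty dz\,w(z)\min\Big(q^2,\frac{2\Omega z}{t}\Big)\le\frac{\alpha_sC_R}{2}\int_0^L dt\,t\,\hat q(t).\tag{7}$$

No smaller bound linear in the density exists, since $\Delta E/\Delta E_1\to1$ in a dilute medium.

The second result is that the bound is also reached in a dense medium as $\Omega\to\infty$. The difference $\Delta E_1-\Delta E$ tends to zero even when both terms diverge:

$$\int_0^\infty d\omega\,\big[S(\omega)-S_1(\omega)\big]=0.\tag{8}$$

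Multiple scattering thus moves energy from softer to harder gluons and leaves the total unchanged.

The third result applies when $\gamma$ is a positive mixture of Gaussians in $\mathbf q$. This includes the Yukawa kernel and the hard thermal loop kernel with a magnetic mass [15]. Split $\gamma=\gamma_s+\gamma_h$ in any way into two such mixtures, where $\gamma_s$ has an integrable transport coefficient $\hat q_s(t)$. Then at every $\Omega$

$$\Delta E[\gamma]\le\Delta E_{\rm HO}[\hat q_s]+\Delta E_1[\gamma_h].\tag{9}$$

Here the oscillator result [9] is

$$\Delta E_{\rm HO}[\hat q]=\bar\alpha\int_0^\Omega d\omega\,\ln|\dot\phi(L)|,\qquad\ddot\phi=\frac{i\hat q(t)}{2\omega}\phi,\quad\phi(0)=0,\quad\dot\phi(0)=1.\tag{10}$$

For $\gamma_h=0$, Eq. (9) is the best possible bound in this class given $\hat q(t)$ and $\Omega$.

To compare with Eq. (1), note that the parton's own broadening is $\Delta\langle p_\perp^2\rangle=(C_R/C_A)\int dt\,\hat q$. Eqs. (6) and (7) give

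$$\frac{\Delta E}{E}\le\alpha_sC_A\,\frac{\Delta\langle p_\perp^2\rangle\,L}{2E}.\tag{11}$$

The constant is approached at large $\Omega$ when the matter is concentrated near $t=L$. It is halved if $\hat q(t)$ is non-increasing. Since $S\ge0$, the mean number of induced gluons with energy between $xE$ and $\Omega$ is at most $\Delta E/xE$.

## 2. Formation Time and Multiple Scattering

The physical reason for Eqs. (6) and (8) is simple. A virtual gluon accumulates phase at the rate $k^2/2\omega$, its inverse formation time. Rescattering turns out to make the accumulated phase random without changing its mean. The total radiated energy depends only on that mean.

Probabilistic treatments of the formation time are used in Monte Carlo models [16]. The one I derive next is an exact rewriting of Eqs. (2) and (3).

### *2.1 A Collision as a Transition Probability*

A non-increasing $\gamma$ is a positive mixture of uniform discs,

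$$\gamma(q^2,t)=\int n(dc,t)\,\frac{\theta(c-q^2)}{\pi c},\qquad\Gamma(y,t)=\int n(dc,t)\,(1-y/c)_+,\tag{12}$$

where $a_+=\max(a,0)$. I write $d\nu=n(dc,t)\,dt$. By Eq. (5), the opacity $\chi=\int d\nu$ and $\int d\nu\,\sqrt c$ are both finite.

For a function $g$ of $y=k^2$, define

$$(T_cg)(k^2)=g(0)+\int_{(\mathbf k'-\mathbf k)^2<c}\frac{d^2k'}{\pi c}\,\frac{\mathbf k\cdot\mathbf k'}{k'^2}\,\big[g(k'^2)-g(0)\big].\tag{13}$$

At fixed $|\mathbf k'|$, the allowed directions of $\mathbf k'$ form an arc centered on $\mathbf k$. The integral of $\mathbf k\cdot\mathbf k'$ over such an arc is non-negative, so each value of $k'^2$ has a non-negative weight. By Gauss' law in two dimensions, the weights add up to $\min(1,y/c)$.

Hence $T_c$ is a *transition probability* $y\to y'$, in which the remaining probability goes to $y'=0$. The state $y=0$ is never left. Inserting $\mathbf k'=\mathbf k+\mathbf q$, with $\langle q^2\rangle=c/2$, gives

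$$T_c\,y=y,\qquad T_c\,y^2=y^2+cy.\tag{14}$$

Gauss' law also gives a second description of $T_c$. Suppose that $g(y)={\rm Prob}(\xi^2>y)$ for an isotropic random vector $\boldsymbol\xi\neq0$. Then $(1-g)\,\mathbf k/k^2$ is the field of a unit charge distributed like $\boldsymbol\xi$. Averaging the field over displacements amounts to smearing the charge, so

$$(T_cg)(y)={\rm Prob}\big[(\boldsymbol\xi+\mathbf q)^2>y\big],\tag{15}$$

with $\mathbf q$ independent of $\boldsymbol\xi$ and uniform in the disc $q^2<c$.

### *2.2 Positivity of the Spectrum*

Set $\boldsymbol\psi=[1-u(k^2,t)]\,\mathbf k/k^2$. Eq. (3) becomes

$$\partial_tu=-\frac{iy}{2\omega}\,u+\int n(dc,t)\,(T_c-1)\,u,\qquad u(y,0)=u(0,t)=1.$$

Iterating in $T_c$ gives the convergent series

$$u(y,t)=e^{-\chi(t)}\sum_{N=0}^\infty\ \int\limits_{t_1<\dots<t_N<t}d\nu_1\cdots d\nu_N\;e^{-iy(t-t_N)/2\omega}\,T_{c_N}\cdots T_{c_2}\,e^{-iy(t_2-t_1)/2\omega}\,T_{c_1}\,e^{-iyt_1/2\omega},\tag{16}$$

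where $\chi(t)$ is the opacity up to time $t$, and each $T_c$ acts on everything to its right.

This series is an ordinary expectation value. Draw collisions $(t_j,c_j)$ in $[0,t]$ from a Poisson distribution of intensity $d\nu$. Start with $Y=y$ at time $t$, go backward in time, and let $Y$ jump according to $T_{c_j}$ at each collision. With $\Sigma=\int_0^tY(\tau)\,d\tau\ge0$, we have $u=\langle e^{-i\Sigma/2\omega}\rangle$ and

$$S(\omega)=\int_0^Ldt\int_0^\infty\frac{dy}{y}\,\Gamma(y,t)\,\Big\langle1-\cos\frac{\Sigma}{2\omega}\Big\rangle_{y,t}.\tag{17}$$

This proves $S\ge0$. Replacing $\Sigma$ by $yt$ gives $S_1$.

In terms of the jumps, $\Sigma=yt+\sum_jt_j\Delta Y_j$. By Eq. (14), each jump has zero mean given the preceding ones, and $\langle\Delta Y_j^2\rangle=c_jy$. Thus for any fixed set of collisions

$$\langle\Sigma\rangle=yt,\qquad\langle(\Sigma-yt)^2\rangle=y\sum_jc_jt_j^2.\tag{18}$$

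In particular, the average in Eq. (17) is at most $\min(2,yt/2\omega)$, so the integral converges.

The energy $\Delta E/\bar\alpha$ is given by Eq. (17) with $1-\cos(\Sigma/2\omega)$ replaced by

$$G(\Sigma)=\int_0^\Omega d\omega\,\Big(1-\cos\frac\Sigma{2\omega}\Big)=\frac\pi4\int_0^\infty dz\,w(z)\,\Sigma\,\theta(2\Omega z-\Sigma).\tag{19}$$

Setting $\Sigma=yt$ yields Eq. (7). For $\Omega=\infty$, $G=\pi\Sigma/4$ is linear, and Eq. (18) shows that rescattering has no effect.

### *2.3 The Bound at Finite Energy*

For finite $\Omega$ the function $G$ is not concave, and Jensen's inequality does not apply. However, $G$ is a positive superposition of the functions $\Sigma\,\theta(A-\Sigma)$, and $\Gamma$ is a positive superposition of steps $\theta(Q-y)$. To prove Eq. (6) it is therefore enough to show that, for any fixed set of collisions,

$$\int_0^Q\frac{dy}{y}\,\big\langle\Sigma\,\theta(A-\Sigma)\big\rangle_{y,t}\le\min(Qt,A).\tag{20}$$

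Indeed, the right hand side is the value of the left hand side for $\Sigma=yt$. The bound $Qt$ follows from Eq. (18). For the bound $A$, I need two properties of $T_c$ acting on bounded continuous functions:

(i) If $g$ is non-increasing, so is $T_cg$.

(ii) If $g$ is convex, then $T_cg$ is convex, and it is non-decreasing in $c$.

Property (i) follows from Eq. (15), since up to an additive constant any such $g$ is a non-negative multiple of ${\rm Prob}(\xi^2>y)$.

For (ii), a bounded convex $g$ is a constant plus a positive superposition of the functions $(1-y/b)_+$. Each of these corresponds to a $\boldsymbol\xi$ that is uniform in a disc. Now the overlap of two discs does not increase with the distance between their centers, which is the simplest case of Anderson's inequality [17].

The density of $\boldsymbol\xi+\mathbf q$ at $\mathbf k$ is proportional to such an overlap at distance $|\mathbf k|$. It is also proportional to $-\partial_yT_cg$, so $T_cg$ is convex. At fixed $\mathbf q$, ${\rm Prob}[(\boldsymbol\xi+\mathbf q)^2<y]$ is proportional to an overlap at distance $|\mathbf q|$. Hence $T_cg$ cannot decrease when $c$ grows. This proves (ii).

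Now consider $U(y,A)=\langle(A-\Sigma)_+\rangle_{y,t}$, which is continuous and satisfies $0\le U\le A_+$. The way I use its convexity is familiar from the theory of option prices [18]. At $t=0$, $U=A_+$. Free propagation for a time $\tau$ replaces $U(y,A)$ by $U(y,A-y\tau)$, and a collision replaces $U$ by $T_cU$. Both steps preserve the inequalities

$$U_{AA}\ge0,\qquad U_{yA}\le0,\qquad U_{yy}\ge0,\tag{21}$$

with derivatives taken as distributions. Under free propagation the three derivatives become

$$U_{AA},\qquad U_{yA}-\tau U_{AA},\qquad U_{yy}-2\tau U_{yA}+\tau^2U_{AA}.$$

In a collision, the first inequality is preserved because $T_c$ is positive. The second is preserved by (i), applied to differences $U(y,A')-U(y,A)$ with $A'>A$. The third is preserved by (ii).

Thus $U$ is always convex in $y$. By (ii), raising one $c_j$ cannot lower $U$ just after that collision, and the later steps preserve this ordering. So $U$ is non-decreasing in every $c_j$. It is also homogeneous of degree one in $(y,A,c_1,\dots,c_N)$. For $\eta>1$ we get

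$$U(y,\eta A;c_j)\le U(y,\eta A;\eta c_j)=\eta\,U(y/\eta,A;c_j).$$

Since $(A-\Sigma/\eta)_+-(A-\Sigma)_+\ge(1-1/\eta)\,\Sigma\,\theta(A-\Sigma)$, it follows that

$$(1-1/\eta)\,\big\langle\Sigma\,\theta(A-\Sigma)\big\rangle\le U(y/\eta,A)-U(y,A).\tag{22}$$

Integrate this with $dy/y$ over $\delta<y<Q$. The right hand side telescopes, and is at most $\int_{\delta/\eta}^\delta U\,dy/y\le A\ln\eta$. Letting $\eta\to1$ and $\delta\to0$ proves Eq. (20), and with it Eq. (6).

### *2.4 Cancellation of the Higher Orders*

Let $f(\Sigma)$ be either $1-\cos(\Sigma/2\omega)$, or $G(\Sigma)/\Omega$ with $\Omega=\omega$. Both lie between 0 and 2. Both have $|f''|\le1/4\omega^2$, since $G''=-\sin z/4\Omega z$ with $z=\Sigma/2\Omega$. For fixed collisions, Taylor's theorem and Eq. (18) give

$$\big|\langle f(\Sigma)\rangle-f(yt)\big|\le2\sum_j\min\Big(1,\frac{yc_jt_j^2}{16\omega^2}\Big).$$

The Poisson average turns the sum into an integral over $d\nu'$ with $t'<t$. With Eq. (12), the $y$ integral takes the form

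$$\int_0^c\frac{dy}y\Big(1-\frac yc\Big)\min\Big(1,\frac{zy}c\Big)\le\ln(1+z).$$

The left hand side equals $z/2$ for $z\le1$ and $\ln z+1/2z$ for $z>1$, which verifies the inequality. Therefore

$$|S(\omega)-S_1(\omega)|\le\epsilon(\omega),\qquad0\le\Delta E_1(\Omega)-\Delta E(\Omega)\le\bar\alpha\,\Omega\,\epsilon(\Omega),\tag{23}$$

where

$$\epsilon(\omega)=2\int_{t'<t}d\nu\,d\nu'\,\ln\Big(1+\frac{cc't'^2}{16\omega^2}\Big).\tag{24}$$

The function $\epsilon$ is decreasing. Its integral over all $\omega$ is $\frac\pi2\int_{t'<t}d\nu\,d\nu'\sqrt{cc'}\,t'$, which is finite by Eq. (5). Hence $\Omega\,\epsilon(\Omega)\to0$. This proves Eq. (8), with an absolutely convergent integral.

For a slab with finite $\hat q$, $\epsilon\le\hat q^2L^4/24\omega^2$. For a Coulomb tail, the $\nu$-weight of $c>c_0$ is $O(1/c_0)$, and $\epsilon=O(\omega^{-2}\ln^2\omega)$.

The estimate survives if $\nu$ is a signed or complex measure of total variation $\|\nu\|$. The weights in Eq. (16) still add up to one, and their moduli are at most $e^{2\|\nu\|}$ times the Poisson weights of $|\nu|$. So

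$$|S-S_1|\le e^{2\|\nu\|}\,\epsilon_{|\nu|},\tag{25}$$

where $\epsilon_{|\nu|}$ is Eq. (24) evaluated with $|\nu|$.

In particular, multiply the density by a complex number $\zeta$. Eqs. (16), (17) and (25) show that $S$ and $\int d\omega\,(S-S_1)$ are entire functions of $\zeta$. The latter vanishes for $\zeta>0$, and hence identically. Thus *the opacity expansion converges at any finite opacity, and each order beyond the first integrates to zero separately.* Convergence had been argued for in restricted regions [7]. It can fail in the oscillator approximation [9], which is a limit of infinite opacity.

## 3. The Largest Loss for a Given Broadening

When $\Omega\ll\hat qL^2$, the true loss lies far below $\Delta E_1$, and Eq. (9) is the useful bound. Let

$$\gamma=\int n_G(da,t)\,\frac{e^{-q^2/a}}{\pi a},\qquad n_G\ge0.$$

I use the formula of Rodríguez Calvo (Ref. [15], Eq. (31) and the lemma of Sect. IV B),

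$$S(\omega)=\Big\langle\ln\Big|\det\Big(\delta_{jk}+\frac{i}{2\omega}\,a_j\min(t_j,t_k)\Big)\Big|\Big\rangle,\tag{26}$$

where the $(t_j,a_j)$ are Poisson distributed with intensity $n_G\,dt$.

He derives Eq. (26) for the Yukawa weight, but it holds for any $n_G$. For fixed Gaussian collisions $u=e^{-\beta y}$, where $\dot\beta=i/2\omega$ between collisions and $1/\beta\to1/\beta+a_j$ at each one. The $k$ integral in Eq. (2) gives $\ln(1+a_j\beta)$ per collision, with $\beta$ taken just before it. The product of the factors $1+a_j\beta$ is the determinant (Ref. [15], Eq. (33)).

To obtain a bound, let $\theta_j(\tau)=\theta(t_j-\tau)$ and introduce the positive operator

$$K=\sum_ja_j\,|\theta_j\rangle\langle\theta_j|$$

on $L^2[0,L]$. Since $\langle\theta_j|\theta_k\rangle=\min(t_j,t_k)$, the determinant in Eq. (26) is $\det(1+iK/2\omega)$. Thus

$$\Delta E=\bar\alpha\,\big\langle{\rm Tr}\,\Phi(K)\big\rangle,\qquad\Phi(\lambda)=\frac12\int_0^\Omega d\omega\,\ln\Big(1+\frac{\lambda^2}{4\omega^2}\Big).\tag{27}$$

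The point is that $\Phi'(\lambda)=\frac12\arctan(2\Omega/\lambda)$ is positive and decreasing. Although the spectrum is not concave in $\lambda$, the energy radiated below any cutoff is. Two standard trace inequalities [19] then apply, and I include their short proofs.

Write $K=K_s+K_h$, and add the hard collisions to $K_s$ one at a time. Each adds a positive operator of rank one and trace $a_jt_j$. By interlacing, the eigenvalues move up through non-overlapping intervals of total length $a_jt_j$. Since $\Phi'$ is decreasing and $\Phi(0)=0$, ${\rm Tr}\,\Phi$ grows by at most $\Phi(a_jt_j)$. The average of $\bar\alpha\sum_j\Phi(a_jt_j)$ over the hard collisions is $\Delta E_1[\gamma_h]$.

For the soft part, let

$$\bar K=\langle K_s\rangle=\int_0^L dt\,\hat q_s(t)\,|\theta_t\rangle\langle\theta_t|$$

have eigenvectors $e_n$ and eigenvalues $\bar\lambda_n$. Concavity gives $\langle e_n|\Phi(K_s)|e_n\rangle\le\Phi(\langle e_n|K_s|e_n\rangle)$. The Poisson average of the right hand side is at most $\Phi(\bar\lambda_n)$, again by concavity. Hence $\langle{\rm Tr}\,\Phi(K_s)\rangle\le{\rm Tr}\,\Phi(\bar K)$.

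By the Gelfand–Yaglom formula, $\det(1+i\bar K/2\omega)$ equals $\dot\phi(L)$ of Eq. (10), with $\hat q=\hat q_s$. This proves Eq. (9).

To see that the bound is optimal for $\gamma_h=0$, take Gaussian kicks of a single variance $a$ at the rate $\hat q(t)/a$. Then

$$\big\langle{\rm Tr}\,(K-\bar K)^2\big\rangle=a\int_0^L dt\,t^2\hat q(t).$$

This vanishes as $a\to0$, so each eigenvalue converges in probability to $\bar\lambda_n$. Fatou's lemma and the upper bound together give $\Delta E\to\Delta E_{\rm HO}$.

For a uniform slab with finite $\hat q$, $\dot\phi(L)=\cosh(L\sqrt{i\hat q/2\omega})$. Using $|\cosh z|\le e^{|{\rm Re}\,z|}$ and Eq. (7),

$$\Delta E(\Omega)\le\alpha_sC_R\,\min\Big(\frac{\hat qL^2}{4},\ \frac2\pi L\sqrt{\hat q\,\Omega}\Big).\tag{28}$$

The familiar $L^2$ and $L\sqrt E$ laws are thus upper bounds at every energy. For a Coulomb tail, one may assign the Gaussians with $a<a_0$ to $\gamma_s$ and minimize Eq. (9) over $a_0$. A separation of soft and hard scattering also underlies the improved opacity expansion [13]. Here every choice of the matching scale gives a bound.

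## 4. The High Energy Limit

### *4.1 Coulomb Scattering*

For the Yukawa kernel $\gamma=\hat q_0(t)/\pi(q^2+\mu^2)^2$, the $q$ integral in Eq. (7) gives $\hat q_0\ln(1+2\Omega z/\mu^2t)$. The Mellin transform

$$\int_0^\infty dz\,w(z)\,z^s=\frac{2\,\Gamma_E(1+s)\sin(\pi s/2)}{\pi s(1-s)},$$

where $\Gamma_E$ is Euler's function, shows that $\int dz\,w\ln z=1-\gamma_E$. With Eq. (23), the loss to all orders in opacity is

$$\Delta E(\Omega)=\frac{\alpha_sC_R}2\int_0^Ldt\,t\,\hat q_0(t)\Big[\ln\frac{2\Omega}{\mu^2t}+1-\gamma_E\Big]+O\Big(\frac{\ln^2\Omega}\Omega\Big).\tag{29}$$

The density does not enter the logarithm or the constant, however opaque the medium is. The leading logarithm agrees with Ref. [12], where terms of the size of the constant were beyond the accuracy of the analysis.

### *4.2 Finite Energy Fractions*

The cancellation does not depend on the soft approximation. For a gluon of energy fraction $x$, the spectrum is (Ref. [9], Eqs. (2.6) and (2.13), without masses)

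$$\frac{dI}{dx}=\frac{\alpha_s}\pi\,P(x)\,S_x\big(x(1-x)E\big),\tag{30}$$

$$P_q=C_F\frac{1+(1-x)^2}{x},\qquad P_g=2C_A\frac{(1-x+x^2)^2}{x(1-x)}.$$

The function $S_x$ is $S$ with each kick $\mathbf q$ replaced by kicks $\mathbf q$, $(1-x)\mathbf q$ and $x\mathbf q$. Their weights are $\frac12$, $\frac12$ and $\rho-\frac12$, where $\rho=C_R/C_A$. The last weight is negative for a quark at finite $N_c$.

Let $\Delta E_{\rm tot}=E\int dx\,\min(x,1-x)\,dI/dx$ be the loss of the leading parton. The range is $0<x<1$ for a quark and $0<x<\frac12$ for a gluon.

Put $R_x=S_x-S_{x,1}$. Shrinking a disc can only reduce Eq. (24). So Eq. (25) gives $|R_x|\le C\epsilon$, with $C$ independent of $x$.

Moreover, $R_x(\omega)$ is continuous in $(x,\omega)$ at $x=0$, where it equals $S-S_1$. To see this, note from Eq. (15) that $T_c(1-y/b)_+$ is continuous in $(y,c)$, including at $c=0$, where $T_0=1$. The functions $(1-y/b)_+$ span a dense set among continuous functions vanishing at infinity, so the transition probability is weakly continuous. Each term of Eq. (16) is therefore continuous in the $c_j$. The bound below Eq. (18) allows the limit to be taken under the sums and integrals.

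The region $x<\frac12$ contributes to $\Delta E_{\rm tot}-\Delta E_{{\rm tot},1}$ the amount

$$\frac{\alpha_s}\pi\int_0^{E/2}d\omega\;xP(x)\,R_x\big((1-x)\omega\big),\qquad x=\omega/E.$$

The integrand is bounded by a constant times $\epsilon(\omega/2)$, and tends to $2C_R(S-S_1)$ as $E\to\infty$. By dominated convergence and Eq. (8), the integral tends to zero. For $x>\frac12$ the same bound applies with $\omega=(1-x)E$, and the factor $(1-x)P_q(x)$ tends to zero. Thus, for any kernel obeying Eq. (5) and any $N_c$,

$$\lim_{E\to\infty}\big(\Delta E_{\rm tot}-\Delta E_{{\rm tot},1}\big)=0.\tag{31}$$

It remains to evaluate the first order for the Yukawa kernel. By scaling,

$$S_{x,1}(\omega)=\tfrac12S_1(\omega)+\tfrac12S_1\big(\omega/(1-x)^2\big)+\big(\rho-\tfrac12\big)S_1(\omega/x^2).$$

Eq. (17) shows that $\omega S_1$ is bounded by, and tends to, $\frac\pi4\int dt\,t\,\hat q_0$. Eq. (26) at first order gives $|\omega S_1'|\le2S_1$. The $x$-integrand of $\Delta E_{{\rm tot},1}-\Delta E_1(E/2)$ is therefore uniformly bounded. Its integral tends to $\frac12\alpha_sC_R\,J\int dt\,t\,\hat q_0$, where

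$$J=\int_0^{1/2}dx\,\Big[\frac{P(x)}{2C_R}\,\frac{1-x+\rho x^2}{1-x}-\frac1x\Big]+\int_{1/2}^1dx\,\frac{P(x)}{2C_R}\,\frac{1-x+\rho x^2}{x},$$

and the second integral is present only for a quark. For a uniform slab of any opacity, the result is

$$\Delta E_{\rm tot}=\frac{\alpha_sC_R\,\hat q_0L^2}4\Big[\ln\frac E{\mu^2L}+\frac32-\gamma_E+J\Big]+o(1),\tag{32}$$

$$J_q=\frac98-2\ln2+\frac{C_F}{C_A}\Big(\frac{\ln2}2+\frac1{16}\Big),\qquad J_g=\frac{259}{192}-2\ln2.$$

### *4.3 Range of Validity*

These results are exact statements about the BDMPS-Z spectrum. That spectrum assumes independent collisions, and I have taken it for massless partons with no kinematic cut on transverse momenta. Masses and cuts can change the constant in Eq. (32). Higher orders in the radiation coupling, which bring double logarithms of $L$ [20], are not included.

I have proved the energy inequalities (6) and (9) only for soft kinematics. At finite $x$, I have shown the limit (31), and Eq. (17) gives positivity of the spectrum for gluons and for quarks at large $N_c$. Whether the oscillator bound extends from Gaussian mixtures to all kernels obeying Eq. (5) remains open.

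Finally, the parton must be created in the hard collision. When a fast color charge exists both long before and long after it, radiation coherent over the whole nucleus gives a loss proportional to $E$ [21]. That mechanism, which matters for $J/\psi$ production at large $x_F$, is not limited by the bounds derived here.
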